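\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rationalization of demand distributions\\ with many goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
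This paper asks which cross-sectional distributions of demand can be generated by utility
maximizers with unrestricted heterogeneity. The answer is known for two goods. For more goods
it has been open, and it has been disputed whether the symmetry of the Slutsky matrix is
testable at all. We treat the question as a linear inverse problem under the non-convex
Slutsky constraint and derive a family of inequalities indexed by convex functions. They are
necessary for rationalizability and stronger than the known quantile restrictions. For smooth
positive densities on strictly convex supports, their strict form at a single budget is
sufficient for an exact rationalization on a neighbourhood of that budget. The proof combines
a source condition with a smallness condition that absorbs the curvature of the constraint.
It follows that symmetry adds no local restriction to uniform negative definiteness, although
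it does restrict the distributions at distant budgets.
\end{abstract}

\section{Motivation}

Suppose that a household of unobserved type $\omega$, facing prices $p\in\R^d_{>0}$ and an
income $y>0$, buys the quantities
\[
q=g_\omega(x),\qquad x=(p,y),
\]
of $d$ goods and spends the remainder $y-p\cdot q$ on a numeraire. We call the household
\emph{rational} if its choices maximize a continuous, strictly increasing and strictly
quasi-concave utility on $\R^{d+1}_{\ge0}$. A \emph{population} is a probability distribution
$P$ of types, with $g_\omega(x)$ jointly measurable. If types are independent of budgets,
repeated cross sections identify the distributions
\[
(TP)_x:=\text{law of }g_\omega(x)\text{ under }P,
\]
but not the choices of one household at two budgets. A family $\mu=(\mu_x)$ of distributions is
\emph{rationalizable} on a set of budgets if, on that set, the equation
\begin{equation}\label{eq:T}
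TP=\mu
\end{equation}
has a solution $P$ that consists of rational households. As in \cite{MM24}, we also speak of
rationalizability \emph{near} a budget $x_0$, meaning on some neighbourhood of it.

The operator $T$ is linear, and the difficulty lies in the constraint. For a smooth demand $g$,
rationality is expressed by the conditions
\begin{equation}\label{eq:slutsky}
S_g=S_g^T,\qquad S_g\le0,\qquad\text{where}\quad S_g:=\nabla_pg+\partial_yg\;g^T
\end{equation}
is the \emph{Slutsky matrix} (see \cite{HU71}). They define a non-convex set, and for $d\ge2$
the first of them is a nonlinear system of differential equations.

For two goods ($d=1$) symmetry is void, and $\mu$ is rationalizable precisely when its quantile
demands satisfy \eqref{eq:slutsky} (see \cite{HN16}, and also \cite{HS15}). For any number of
goods there is a dual description by revealed preference inequalities \cite{McF05}, which has
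been turned into a test for finitely many budgets in \cite{KS18}. It does not give an analogue
of \eqref{eq:slutsky}, that is, a condition on the derivatives of $\mu$. Necessary conditions of
that kind have been derived for the quantiles of linear combinations $v\cdot q$ in \cite{DHN16}
and for moments in \cite{MM24}. Both use only negative semi-definiteness. Kono \cite{Kon25}
describes the characterization for more than two goods as largely open. He constructs solutions
of \eqref{eq:T} whose \emph{average} Slutsky matrix is symmetric, but the households in them
need not be rational. Maes and Malhotra \cite{MM24} argue that symmetry cannot be tested from
moments. Gunsilius and Sithole \cite{GS26} read this as the conjecture that it cannot be tested
at all, and propose an equation between conditional quantiles to refute it (see
Remark~\ref{rem:GS}).

\medskip

Our answer is formulated in terms of the observable quantities
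\begin{equation}\label{eq:L}
\cL_x(\varphi):=-\Div_p\int\nabla\varphi(q)\,d\mu_x(q)
-\partial_y\int\bigl(q\cdot\nabla\varphi(q)-\varphi(q)\bigr)\,d\mu_x(q),
\end{equation}
where $\varphi\in C^\infty(\R^d)$ is convex. Rationality implies $\cL_x(\varphi)\ge0$. The main
result, Theorem~\ref{th:main}, states for regular $\mu$ that the strict form of these
inequalities at $x_0$ implies rationalizability near $x_0$. The rationalization is exact, and
every household in it is rational. Since the inequalities do not involve symmetry, the
conjecture holds locally whenever the Slutsky matrices are uniformly negative definite.
On large sets of budgets it fails.

The method resembles that of Grasmair, Scherzer and Vanhems \cite{GSV13}, who estimate a single demand
function from an ill-posed linear equation under the constraint \eqref{eq:slutsky}. They
observe that a linear source condition still controls such a problem, because the non-convexity
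only contributes a quadratic term, which a smallness condition absorbs. Our argument has a
similar structure, with a population as the unknown, and we obtain existence of a solution where they
obtain convergence rates. The source condition has to be proved here, and it holds only with a
loss of derivatives. We compensate for the loss by assigning each frequency band of the
residual to a separate subpopulation. The algebraic inversion of an underdetermined linearized
operator follows Nash and Gromov \cite{Nas56,Gro86}, and the splitting into bands is familiar
from H\"ormander's version of the Nash--Moser theorem \cite{Hor76}. The use of divergence-free
income effects to remove asymmetry appears, for averages, in \cite{Kon25}. A local result in a
similar spirit, for analytic market demand rather than distributions, is \cite{CE99}.

Section~2 contains the necessary condition and the construction of utilities. In Section~3 we
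solve \eqref{eq:T} up to an error of high order, and in Section~4 we remove the error.
Section~5 treats large sets of budgets.

\section{The Constraint Set}

From now on $d\ge2$, and $\Omega\subset\R^d_{>0}\times\R_{>0}$ is open. Smooth means $C^\infty$,
the symbols $\nabla$, $\Div$ and $\Delta$ without a subscript act on $q$, and $A:B=\tr(A^TB)$.
The following assumption is of the same type as the one in \cite{Kon25}.

\begin{assumption}\label{ass}
There are smooth functions $\rho$ and $f$ on $\Omega\times\R^d$ such that, for every $x\in\Omega$:
\begin{enumerate}
\item The set $Q_x=\{q:\rho(x,q)>0\}$ is non-empty and strictly convex, and $\nabla\rho\neq0$
wherever $\rho=0$.
\item Every $q$ with $\rho(x,q)\ge0$ has positive entries and satisfies $p\cdot q<y$.
\item The function $f(x,\cdot)$ is positive on $\bQ_x$, and $\mu_x=f(x,q)\,1_{Q_x}(q)\,dq$.
\end{enumerate}
\end{assumption}

In particular, $\cL_x(\varphi)$ is a smooth function of $x$.

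\begin{lemma}\label{le:nec}
Let Assumption~\ref{ass} hold, let $TP=\mu$ on an open set $U$, and let
$\varphi\in C^\infty(\R^d)$ be convex.
\begin{enumerate}
\item If the demands in $P$ belong to $W^{1,1}_{\rm loc}(U)$ and satisfy $S_g+S_g^T\le-2cI$
almost everywhere, with a common $c\ge0$, then $\cL_x(\varphi)\ge c\int\Delta\varphi\,d\mu_x$ on $U$.
\item If the households in $P$ are rational, then $\cL_x(\varphi)\ge0$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The budget constraint bounds all demands locally uniformly. In the first case the chain rule gives
\begin{equation}\label{eq:entropy}
-\Div_p\bigl[\nabla\varphi(g)\bigr]-\partial_y\bigl[g\cdot\nabla\varphi(g)-\varphi(g)\bigr]
=-\nabla^2\varphi(g):S_g\ge c\,\Delta\varphi(g).
\end{equation}
We integrate this against a non-negative test function of $x$, move the derivatives to the test
function, and average over $P$. The assertion follows in the sense of distributions, and
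pointwise by continuity.

In the second case it suffices to show that the left hand side of \eqref{eq:entropy} is a
non-negative distribution for each household. Let $V(x)$ be its indirect utility and $e(p,w)$
its expenditure function. Then $e$ is continuous, concave in $p$ and strictly increasing in $w$,
the gradient $\nabla_pe$ exists and is continuous, and $e(p,V(x))=y$ and $g(x)=\nabla_pe(p,V(x))$
(see \cite[Ch.~3]{MWG95}). Locally, let $e_n$ be mollifications of $e$ in $(p,w)$. They satisfy
$\partial_we_n>0$, so $e_n(p,V_n)=y$ defines smooth functions $V_n$. The demands
$g_n=\nabla_pe_n(p,V_n)$ have the Slutsky matrices $\nabla_p^2e_n\le0$ and converge locally
uniformly to $g$. Hence the inequality for $g_n$ passes to the limit.
\end{proof}

In the converse direction we will construct households through their indirect utilities $V$,
with the demand given by Roy's identity
\begin{equation}\label{eq:roy}
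g=-\nabla_pV/\partial_yV .
\end{equation}
The matrix $S_g$ is then automatically symmetric. We need to know that such households are
rational on a common neighbourhood. The construction below is that of Afriat \cite{Afr67} in the
strictly concave form of \cite{MR91}.

\begin{lemma}\label{le:utility}
Let $V$ be smooth on a closed ball $U\subset\Omega$ with centre $x_0$. Assume that
$\norm{V}_{C^3}\le L$, $\partial_yV\ge1/L$, $S_g\le-I/L$, and $G(x):=(g(x),y-p\cdot g(x))\ge0$.
Then there is a ball around $x_0$, depending only on $L$ and $U$, on which $G$ is the demand of a
continuous, strictly increasing and strictly concave utility.
\end{lemma}

\begin{proof}
Let $x$ and $x'=x+\xi$ lie in a small closed ball $U'$ around $x_0$. Write
$\lambda=\partial_yV(x)$, $S=S_g(x)$, and $\tau=\xi_y-g(x)\cdot\xi_p$. Differentiating
\eqref{eq:roy} shows that $\xi\cdot\nabla_x^2V\xi=-\lambda\,\xi_p\cdot S\xi_p$ if $\tau=0$. Thus
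\begin{align*}
\delta&:=V(x')-V(x)=\lambda\tau-\tfrac\lambda2\,\xi_p\cdot S\xi_p+O(|\tau||\xi|+|\xi|^3),\\
a&:=(p,1)\cdot(G(x')-G(x))=\xi_y-\xi_p\cdot g(x')=\tau-\xi_p\cdot S\xi_p+O(|\tau||\xi|+|\xi|^3).
\end{align*}
Since $\tau=\delta/\lambda+O(|\xi|^2)$, we obtain $\lambda a\ge\delta-C\delta^2+c|\xi|^2$ for small
$U'$, where $c,C>0$ depend only on $L$ and $U$. Put $K=4C$ and shrink $U'$ so that
$K|\delta|\le1$. Then $(1-e^{-K\delta})/K\le\delta-C\delta^2$.

Let $\eta(z)=\sqrt{1+|z|^2}-1$, and define for $z\in\R^{d+1}_{\ge0}$
\[
u_x(z)=e^{-KV(x)}\Bigl(-\frac1K+\partial_yV(x)\bigl[(p,1)\cdot(z-G(x))-\eps\,\eta(z-G(x))\bigr]\Bigr).
\]
For small $\eps>0$ each $u_x$ is strictly increasing and strictly concave. As $G$ is Lipschitz
and $\eta(z)\le|z|^2$, the preceding estimates also give $u_x(G(x'))\ge-e^{-KV(x')}/K=u_{x'}(G(x'))$.
The function $u=\min_{x\in U'}u_x$ is continuous, strictly increasing and strictly concave. If
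$z\neq G(x)$ is affordable at $x$, then $u(z)\le u_x(z)<u_x(G(x))=u(G(x))$.
\end{proof}

\section{Approximate Inversion of $T$}

In this section and the next, Assumption~\ref{ass} is in force, and we fix a budget $x_0$ at which
\begin{equation}\label{eq:strict}
\cL_{x_0}(\varphi)\ge c\int\Delta\varphi\,d\mu_{x_0}
\qquad\text{for all convex }\varphi\in C^\infty(\R^d)
\end{equation}
holds with some $c>0$. We translate the variable $x$ so that $x_0=0$, which changes neither
\eqref{eq:slutsky} nor \eqref{eq:L} nor \eqref{eq:roy}. We abbreviate $Q=Q_0$,
$\rho_0=\rho(0,\cdot)$, $f_0=f(0,\cdot)$, and
\[
X:=\nabla_p+q\,\partial_y .
\]
By $\cZ^l=\rho_0^l\,C^\infty(\bQ)$ we denote the smooth functions, vector fields or matrix fields
that vanish to order $l$ on $\partial Q$. The first lemma is a standard tool.

\begin{lemma}\label{le:div}
There is a linear operator $\cB$, defined on the functions $h\in C^\infty(\bQ)$ with $\int_Qh=0$,
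such that $\Div\cB h=h$, $\norm{\cB h}_{C^j}\le C_j\norm{h}_{C^j}$ for all $j$, and
$\cB h\in\cZ^{l+1}$ whenever $h\in\cZ^l$, $l\ge0$.
Moreover, if $h\in\cZ^l$ is orthogonal to all polynomials of degree less than $n$, then
$h=\sum_{|\alpha|=n}\partial^\alpha w_\alpha$ with $w_\alpha\in\cZ^{l+n}$.
\end{lemma}

\begin{proof}
In polar coordinates $(r,e)$ around an interior point, write $\partial Q=\{r=R(e)\}$. Let $\chi$ be
a cut-off that vanishes near $r=0$ and equals $1$ near $\partial Q$, and set
\[
F=-\chi\,r^{1-d}\,e\int_r^{R(e)}h(s,e)\,s^{d-1}\,ds\in\cZ^{l+1}.
\]
Then $h-\Div F$ has mean zero, is supported in a fixed compact subset of $Q$, and involves no
derivative of $h$. Bogovski\u{\i}'s operator is a linear right inverse of the divergence on
functions of mean zero. On a bounded convex domain it preserves $C_c^\infty$ and is bounded from
$W_0^{j,s}$ to $W_0^{j+1,s}$ for $1<s<\infty$ (see \cite[Sec.~III.3]{Gal11}). We apply it to
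$h-\Div F$, add $F$, and take $s>d$.

The last assertion follows by induction on $n$. If $h=\sum_{|\alpha|=n}\partial^\alpha w_\alpha$ is
also orthogonal to the monomials of degree $n$, then integration by parts gives
$\int w_\alpha=0$ for each $\alpha$, and $w_\alpha=\Div\cB w_\alpha$.
\end{proof}

We first solve \eqref{eq:T} to first order. That is, we look for a symmetric substitution
matrix $S(q)$ and an income effect $b(q)$ which transport both the density and its support
correctly. The duality between convex functions and double divergences of positive matrix
fields that underlies the proof is known from the theory of convex order (see \cite{BB24}).
What we need in addition is smoothness and the boundary conditions.

\begin{proposition}\label{pr:first}
There exist a smooth, symmetric and negative definite matrix field $S$ and a smooth vector field
$b$ on $\bQ$ such that, at $x=0$,
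\begin{align}
\partial_yf+\Div(fb)&=0,& Xf+\Div(fS)&=fb&&\text{in }Q,\label{eq:int}\\
\partial_y\rho+b\cdot\nabla\rho&=0,& X\rho+S\nabla\rho&=0&&\text{on }\partial Q.\label{eq:bdy}
\end{align}
\end{proposition}

\begin{proof}
All functions are evaluated at $x=0$. Differentiating the integrals in \eqref{eq:L} over the
moving domain $Q_x$, we find
\[
\cL_0(\varphi)=-\int_Q(\nabla\varphi\cdot Xf-\varphi\,\partial_yf)
-\int_{\partial Q}\frac{f}{|\nabla\rho|}(\nabla\varphi\cdot X\rho-\varphi\,\partial_y\rho).
\]
Let $M$ be a smooth symmetric matrix field with
\begin{equation}\label{eq:M1}
M\nabla\rho=fX\rho\qquad\text{on }\partial Q,
\end{equation}
and define $S=-M/f$ and $b=(Xf-\Div M)/f$. The second equations in \eqref{eq:int} and
\eqref{eq:bdy} then hold, and two integrations by parts yield
\begin{equation}\label{eq:parts}
\cL_0(\varphi)-\int_QM:\nabla^2\varphi
=\int_Q\varphi\,\bigl(\partial_yf+\Div(fb)\bigr)
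+\int_{\partial Q}\frac{\varphi f}{|\nabla\rho|}\,(\partial_y\rho+b\cdot\nabla\rho).
\end{equation}
It is therefore enough to find a positive definite $M$ that satisfies \eqref{eq:M1} and
\begin{equation}\label{eq:M2}
\cL_0(\varphi)=\int_QM:\nabla^2\varphi\qquad\text{for all }\varphi\in C^\infty(\R^d).
\end{equation}

First we show that any smooth symmetric boundary values satisfying \eqref{eq:M1} can be extended
to a solution of \eqref{eq:M2}. Take an arbitrary extension. Adding $\rho_0aI$ to it changes
$fb\cdot\nabla\rho$ on $\partial Q$ by $-a|\nabla\rho|^2$, so we may assume that the boundary
integral in \eqref{eq:parts} vanishes. The right hand side is then $\int_Q\varphi h$ with $h$
smooth. The left hand side vanishes for affine $\varphi$, by \eqref{eq:L}. Hence
Lemma~\ref{le:div} gives a symmetric $N\in\cZ^2$ with $h=\Div\Div N$, and $M+N$ solves
\eqref{eq:M2}.

Next let $q^*\in\partial Q$ have the outer unit normal $\nu$. Insert $\varphi(q)=\psi(\nu\cdot q)$
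into \eqref{eq:strict} and \eqref{eq:M2}, where $\psi''\ge0$ is a bump concentrating at
$\nu\cdot q^*$. By strict convexity, the support of $\nabla^2\varphi$ in $\bQ$ shrinks to $q^*$, and
we get $\nu\cdot M(q^*)\nu\ge cf_0(q^*)>0$. After adding a large multiple of $I-\nu\nu^T$ to the
boundary values, which preserves \eqref{eq:M1}, and extending again, we thus have a solution $M$
of \eqref{eq:M1} and \eqref{eq:M2} that is positive definite on $\partial Q$.

Finally, let $\mathcal N$ be the space of symmetric fields $N\in C_c^\infty(Q)$ with
$\Div\Div N=0$. Adding such a field preserves \eqref{eq:M1} and \eqref{eq:M2}. Suppose that
$M+\mathcal N$ does not meet the open convex cone of positive definite fields in
$C(\bQ;\Sym_d)$. By the Hahn--Banach theorem there is a non-zero, positive semi-definite matrix
valued measure $\Sigma$ on $\bQ$ that annihilates $\mathcal N$ and satisfies $\int M:d\Sigma\le0$.
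For $w\in C_c^\infty(Q)$, the symmetric part of $e_i(\partial_kw\,e_j-\partial_jw\,e_k)^T$ belongs
to $\mathcal N$. Consequently $\partial_k\Sigma_{ij}=\partial_j\Sigma_{ik}$ in $Q$.

Dilate $\Sigma|_Q$ by the factor $1+\eps$ around an interior point, and mollify it on a much
smaller scale. The result satisfies the same relations on a convex neighbourhood of $\bQ$, so it
is the Hessian of a smooth convex function $\varphi_\eps$ there. Inequality \eqref{eq:strict}
applies to $\varphi_\eps$, which can be extended convexly to $\R^d$ by its tangent planes near
$\bQ$ and then mollified. Since $\Sigma|_Q$ is a finite measure on the open set $Q$, the limit
$\eps\to0$ gives
\[
\int_QM:d\Sigma=\lim_{\eps\to0}\cL_0(\varphi_\eps)\ge c\int_Qf_0\,d(\tr\Sigma).
\]
As $M$ is positive definite on $\partial Q$, we conclude that $\int_{\bQ}M:d\Sigma>0$, a
contradiction.
\end{proof}

The errors of higher order will be removed with the operator $a\mapsto\Div(Xa)$. Let
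$\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ in $x$ with coefficients in
$C^\infty(\bQ)$.

\begin{lemma}\label{le:poly}
Let $h\in\mathcal P_n$ satisfy $\int_Qh(x,q)\,dq=0$ for all $x$. Then $h=\Div(Xa)$ for some
$a\in\mathcal P_{n+1}$ that vanishes for $q\in\partial Q$.
\end{lemma}

\begin{proof}
Write $h\sim h'$ if $h-h'=\Div(Xa)$ for such an $a$. Since $Xa$ vanishes on $\partial Q$, this
relation preserves integrals over $Q$.

Suppose that $h=\rho_0^lh'$. For $q$ near $\partial Q$, the operator $\nabla\rho_0\cdot X$ is a
constant directional derivative in $x$, transversal to the hyperplane $\{\nabla\rho_0\cdot p=0\}$.
Integrating from this hyperplane and cutting off in $q$, we find $a'\in\mathcal P_{n+1}$ with
$\nabla\rho_0\cdot Xa'=h'$ near $\partial Q$. For $a=\rho_0^{l+1}a'/(l+1)$, the difference
$h-\Div(Xa)$ has coefficients in $\cZ^{l+1}$. By repetition we may assume that the coefficients
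of $h$ lie in $\cZ^n$.

Now put $t=y-q\cdot p$. Then $Xt=0$ and $\nabla t=-p$, and for $w=w(q)$ we have
\begin{equation}\label{eq:mono}
\Div X(t^ip^\alpha w)=t^i\sum_j\alpha_jp^{\alpha-e_j}\partial_jw-i|\alpha|\,t^{i-1}p^\alpha w .
\end{equation}
Induction on $|\alpha|$ shows that
\begin{equation}\label{eq:reduce}
t^{n-|\alpha|}p^\alpha w\sim c_\alpha\,t^n\partial^\alpha w
\qquad\text{for }|\alpha|\le n,\ w\in\cZ^{|\alpha|},
\end{equation}
with constants $c_\alpha>0$. Hence $h\sim t^nh_0(q)$ for some smooth $h_0$. As
$\int_Q(y-q\cdot p)^nh_0\,dq=0$ for all $(p,y)$, the function $h_0$ is orthogonal to all
polynomials of degree at most $n$. By Lemma~\ref{le:div},
$h_0=\sum_{|\alpha|=n+1}\partial^\alpha w_\alpha$ with $w_\alpha\in\cZ^{n+1}$. For each such
$\alpha$, formula \eqref{eq:mono} with $i=0$ and \eqref{eq:reduce} give
\[
0\sim\sum_j\alpha_jp^{\alpha-e_j}\partial_jw_\alpha
\sim\Bigl(\sum_{j:\,\alpha_j>0}\alpha_jc_{\alpha-e_j}\Bigr)t^n\partial^\alpha w_\alpha .
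\]
The constant is positive, and so $t^nh_0\sim0$.
\end{proof}

Our populations will be mixtures of families of households indexed by $\theta\in\bQ$, where
$\theta$ has the density $f_0$. In what follows, $U$ is a small closed ball around $0$ and
$D=\{(x,q):x\in U,\ q\in\bQ_x\}$.

\begin{definition}
A function $V\in C^\infty(U\times\bQ)$ is \emph{admissible} if the demands $g(x,\theta)$ given by
\eqref{eq:roy} satisfy
\[
\partial_yV>0,\qquad S_g<0,\qquad|\nabla_\theta g-I|<1,\qquad
\rho(x,g(x,\theta))=0\ \text{ for }\theta\in\partial Q .
\]
\end{definition}

The third condition, in which $|\cdot|$ is the operator norm, makes $g(x,\cdot)$ an embedding of
the convex set $\bQ$. By the fourth, it maps $\partial Q$ into, and hence onto, the connected
hypersurface $\partial Q_x$. It is therefore a diffeomorphism from $\bQ$ to $\bQ_x$, and the law
of $g(x,\theta)$ has a density $\pi=\pi[V]\in C^\infty(D)$, determined by
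\begin{equation}\label{eq:jac}
\pi(x,g(x,\theta))\det\nabla_\theta g(x,\theta)=f_0(\theta).
\end{equation}
Admissibility is preserved if we add a smooth function that is small in $C^2$ and vanishes on
$U\times\partial Q$.

Through the diffeomorphism we regard $S=S_g$, $b=\partial_yg$ and $\lambda=\partial_yV$ as
functions on $D$. The continuity equations in $y$ and $p$ read $\partial_y\pi+\Div(\pi b)=0$ and
$\partial_{p_j}\pi+\Div(\pi(Se_j-q_jb))=0$, or equivalently
\begin{equation}\label{eq:cont}
\partial_y\pi+\Div(\pi b)=0,\qquad X\pi+\Div(\pi S)=\pi b .
\end{equation}
We define norms on $D$ by pulling back to $U\times\bQ$ with one fixed admissible function. A
smooth function is $O(|x|^n)$ if its $x$-derivatives of order less than $n$ vanish at $x=0$.

\begin{proposition}\label{pr:approx}
Let $k=\dim(\Sym_d\times\R^d)$. For every $n$ there are a ball $U$ and admissible functions
$V^0,\dots,V^k$ with the following properties:
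\begin{enumerate}
\item The density $\bar\pi=\frac1{k+1}\sum_m\pi[V^m]$ satisfies $f-\bar\pi=O(|x|^n)$.
\item For $1\le m\le k$ we have $(S^m-S^0,\,b^m-b^0)=\rho\,H_m$, where the $H_m$ are smooth and
form a basis of $\Sym_d\times\R^d$ at every point of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $S$ and $b$ from Proposition~\ref{pr:first} and $t=y-\theta\cdot p$, let
\[
W(x,\theta)=t-\tfrac12\,p\cdot S(\theta)p-t\,b(\theta)\cdot p .
\]
Its demand is $\theta+S(\theta)p+t\,b(\theta)+O(|x|^2)$. By \eqref{eq:bdy}, for
$\theta\in\partial Q$ the function $W(\cdot,\theta)$ solves the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\rho(x,-\nabla_pV/\partial_yV)=0
\end{equation}
up to $O(|x|^2)$. At $x=0$ and $\nabla_xV=(-\theta,1)$, the characteristic direction has the
$p$-component $-\nabla\rho_0(\theta)$, so the hyperplane $\{\nabla\rho_0(\theta)\cdot p=0\}$ is
non-characteristic. The method of characteristics \cite[Sec.~3.2]{Eva10} yields a solution $W+w$
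of \eqref{eq:HJ}, with $w=0$ on this hyperplane and $\nabla_xw(0)=0$, which is smooth in
$(x,\theta)$ near $\{0\}\times\partial Q$. The Hessian $\nabla_x^2w(0)$ vanishes on pairs of
vectors in the hyperplane. Subtracting the differentiated equations for $W+w$ and $W$ shows that it also
annihilates the characteristic direction. Hence $w=O(|x|^3)$. We extend $w$ to all
$\theta\in\bQ$, retaining this property.

Choose small, affinely independent points $(E_m,\beta_m)\in\Sym_d\times\R^d$, $0\le m\le k$, with
sum zero, and set
\[
V^m=W+w-\rho_0(\theta)\bigl(\tfrac12\,p\cdot E_mp+t\,\beta_m\cdot p\bigr).
\]
These functions are admissible on a small ball. At $x=0$ they satisfy $\pi[V^m]=f_0$,
$S^m=S+\rho_0E_m$ and $b^m=b+\rho_0\beta_m$. Averaging \eqref{eq:cont} and comparing with
\eqref{eq:int} gives $f-\bar\pi=O(|x|^2)$.

Suppose that $f-\bar\pi=h+O(|x|^{l+1})$ with $h\in\mathcal P_l$ and $l\ge2$. Both densities have
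mass one, so $\int_Qh\,dq=0$. Take $a$ from Lemma~\ref{le:poly} and add $v=(k+1)a/f_0$, as a
function of $(x,\theta)$, to $V^0$. The demand changes by $-Xv+O(|x|^{l+1})$. By \eqref{eq:jac},
the density $\pi[V^0]$ changes by
\[
\Div(f_0Xv)+O(|x|^{l+1})=(k+1)h+O(|x|^{l+1}).
\]
After shrinking $U$, the new $V^0$ is admissible, and the error is $O(|x|^{l+1})$. Finitely many
steps prove the first property.

The corrections are $O(|x|^3)$ and vanish for $\theta\in\partial Q$. Thus all $V^m$ have the same
households on the boundary, and $(S^m-S^0,b^m-b^0)$ vanishes where $\rho=0$. The quotient $H_m$ is
smooth and equals $(E_m-E_0,\beta_m-\beta_0)$ at $x=0$. This proves the second property on a
small ball.
\end{proof}

\section{Exact Inversion of $T$}

We fix $U$ and $V^0,\dots,V^k$ as in Proposition~\ref{pr:approx} with $n=18$. A function $h$ on
$D$ is called \emph{balanced} if $\int_{Q_x}h(x,q)\,dq=0$ for all $x$. For a small tuple
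$v=(v^0,\dots,v^k)$ of smooth functions vanishing on $U\times\partial Q$, let
\[
\Phi(v)=\frac1{k+1}\sum_m\pi[V^m+v^m].
\]
The next result is the source condition: every smooth balanced function lies in the range of the
linearization of $\Phi$.

\begin{lemma}\label{le:source}
There is a linear map $R$ from smooth balanced functions to such tuples with
\[
\frac{d}{d\sigma}\Phi(\sigma Rh)\Big|_{\sigma=0}=h
\qquad\text{and}\qquad
\norm{Rh}_{C^j}\le C_j\norm{h}_{C^{j+3}}\quad\text{for all }j\ge0 .
\]
\end{lemma}

\begin{proof}
Consider first a single admissible $V$ and a perturbation $v$. In the variables $(x,q)$, the
derivative $\nabla_p+g\,\partial_y$ at fixed $\theta$ becomes $Y=X+S\nabla$. By \eqref{eq:roy} the
variation of the demand is $-Yv/\lambda$, and so the variation of the density is
$\Div(\pi\lambda^{-1}Yv)$. Equation \eqref{eq:cont} gives $Y\pi=\pi(b-\Div S)$, and
differentiating \eqref{eq:roy} in $y$ gives $Y\lambda=-\lambda b$. With $a=\pi v/\lambda$, the
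variation of the density is therefore
\[
\Div\bigl(Xa+\Div(aS)-2ab\bigr).
\]
Now put $a_m=\pi[V^m]v^m/((k+1)\lambda^m)$ and impose $a_0=-\sum_{m\ge1}a_m$. The terms with $X$
cancel, and the variation of $\Phi$ is
\begin{equation}\label{eq:NB}
\Div\Div N-2\Div B,\qquad\text{where}\quad(N,B)=\rho\sum_{m\ge1}a_mH_m .
\end{equation}

Given $h$, let $N=\frac12\chi\rho^2|\nabla\rho|^{-2}hI$, where the cut-off $\chi$ equals $1$ near
$\{\rho=0\}$ and is supported in $\{\nabla\rho\neq0\}$. Then $h'=h-\Div\Div N$ is balanced and
vanishes where $\rho=0$. We carry the operator $\cB$ from $Q$ to $Q_x$ by the Piola transform of
the diffeomorphism $g^0(x,\cdot)$, which preserves the divergence equation and orders of
vanishing. As $\cB$ acts only on $\theta$, it commutes with derivatives in $x$. We obtain
$B\in\rho^2C^\infty(D)$ with $-2\Div B=h'$ and $\norm{B}_{C^j}\le C_j\norm{h}_{C^{j+2}}$. Since the
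$H_m$ form a basis, \eqref{eq:NB} determines smooth functions $a_m$ that vanish where $\rho=0$.
The division by $\rho$ costs one more derivative.
\end{proof}

Since $\Phi$ is nonlinear, following the linearization produces a quadratic defect. We estimate
it for data in a single frequency band.

\begin{lemma}\label{le:quad}
Given constants $(A_j)_{j\ge0}$, there exist $\sigma_0,C,L>0$ with the following property. Let
$\Lambda\ge1$, and let $h$ be smooth and balanced with $\norm{h}_{C^j}\le A_j\Lambda^{j-6}$ for
all $j$. Then, for $|\sigma|\le\sigma_0$, the functions $V^m+\sigma(Rh)^m$ are admissible, their
households satisfy the bounds of Lemma~\ref{le:utility} with the constant $L$, and
\begin{equation}\label{eq:quad}
\norm{\Phi(\sigma Rh)-\bar\pi-\sigma h}_{C^{17}}\le C\sigma^2\Lambda^{19}.
\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $\Lambda$ and $h$. By Lemma~\ref{le:source},
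$\norm{Rh}_{C^j}=O(\Lambda^{j-3})$. In particular $Rh$ is bounded in $C^3$, which gives the first
two assertions.

Fix $m$, and let $g_\sigma$ be the demand of $V^m+\sigma(Rh)^m$. Consider the diffeomorphism
$\Gamma(\sigma,x,\theta)=(\sigma,x,g_\sigma(x,\theta))$ onto $[-\sigma_0,\sigma_0]\times D$. By
\eqref{eq:roy} and the chain rule, its derivatives of order $j\ge1$ are $O(\Lambda^{j-1})$, and its
Jacobian is bounded away from zero. Repeated differentiation of $\Gamma\circ\Gamma^{-1}={\rm id}$
gives the same bounds for $\Gamma^{-1}$. Hence the derivatives of order $j$ of the density
$(f_0/\det\nabla_\theta g_\sigma)\circ\Gamma^{-1}$ with respect to $(\sigma,x,q)$ are
$O(\Lambda^j)$. Taylor's formula in $\sigma$ and Lemma~\ref{le:source} now yield \eqref{eq:quad}.
\end{proof}

Let $s=33/2$, and denote by $\norm{\cdot}_s$ the norm of the H\"older space $C^{16,1/2}(D)$. We
call a density on $D$ \emph{attainable} if it is a countable convex combination of densities
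$\pi[V]$, where the $V$ are admissible and satisfy the bounds of Lemma~\ref{le:utility} with a
fixed constant $L$, chosen in the following proof.

\begin{proposition}\label{pr:open}
There is $\eps_0>0$ such that $\bar\pi+h$ is attainable for every balanced $h$ with
$\norm{h}_s\le\eps_0/2$.
\end{proposition}

\begin{proof}
Let $h$ be balanced, and put $\eps=\norm{h}_s$ and $\Lambda_i=2^i$. Pull $h$ back to $U\times\bQ$,
extend it to a compactly supported H\"older function (see \cite[Ch.~VI]{Ste70}), and take its
Littlewood--Paley decomposition. This gives a uniformly convergent series
\[
h=\sum_{i\ge1}h_i,\qquad\norm{h_i}_{C^j}\le A_j\,\eps\,\Lambda_i^{j-s}\quad\text{for all }j\ge0,
\]
with $A_j$ independent of $h$. Replacing $h_i$ by $h_i-f\int_{Q_x}h_i\,dq$, we may assume that
each $h_i$ is balanced. Take $\sigma_0$, $C$ and $L$ from Lemma~\ref{le:quad} for these $A_j$.

For $0<\eps\le\sigma_0$ we apply that lemma with
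\[
\hat h_i=\eps^{-1}\Lambda_i^{s-6}h_i,\qquad\sigma_i=\eps\Lambda_i^{7-s}\le\sigma_0 .
\]
Since $\sum_i2^{-i}=1$ and $2^{-i}\sigma_i\hat h_i=h_i$, the density
\begin{equation}\label{eq:mix}
\sum_{i\ge1}2^{-i}\,\Phi(\sigma_iR\hat h_i)=\bar\pi+h+r(h)
\end{equation}
is attainable, with a balanced remainder that satisfies
\[
\norm{r(h)}_{C^{17}}\le C\eps^2\sum_i\Lambda_i^{-1+(14-2s)+19}=C\eps^2\sum_i2^{-i}=C\eps^2 .
\]
Thus $\norm{r(h)}_s\le C'\norm{h}_s^2$, with no loss of derivatives. For $h=0$ we set $r(h)=0$.
Now choose $\eps_0\le\sigma_0$ according to the smallness condition
\begin{equation}\label{eq:small}
2C'\eps_0\le1 .
\end{equation}
Given $\norm{h}_s\le\eps_0/2$, define $h^{(1)}=2h$ and $h^{(l+1)}=-2r(h^{(l)})$. By
\eqref{eq:small}, $\norm{h^{(l)}}_s\le\eps_0$ for all $l$. The sum
\[
\sum_{l\ge1}2^{-l}\bigl(\bar\pi+h^{(l)}+r(h^{(l)})\bigr)
=\bar\pi+\sum_{l\ge1}\bigl(2^{-l}h^{(l)}-2^{-l-1}h^{(l+1)}\bigr)=\bar\pi+h
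\]
is a countable convex combination of attainable densities, and is therefore attainable.
\end{proof}

\begin{theorem}\label{th:main}
Let $d\ge2$, let $\mu$ satisfy Assumption~\ref{ass}, and let $x_0\in\Omega$.
\begin{itemize}
\item If $\mu$ is rationalizable near $x_0$, then $\cL_x(\varphi)\ge0$ for all $x$ near $x_0$ and
all convex $\varphi\in C^\infty(\R^d)$.
\item If there is $c>0$ such that $\cL_{x_0}(\varphi)\ge c\int\Delta\varphi\,d\mu_{x_0}$ for all
convex $\varphi\in C^\infty(\R^d)$, then $\mu$ is rationalizable near $x_0$. The households can be
chosen to have strictly concave utilities and, on a common neighbourhood of $x_0$, smooth demands
with symmetric and uniformly negative definite Slutsky matrices.
\end{itemize}
\end{theorem}

\begin{proof}
The first part is contained in Lemma~\ref{le:nec}. For the second, let $\chi$ be a smooth cut-off
equal to $1$ near $0$, and put $h=\chi(x/r)(f-\bar\pi)$. This function is balanced. As
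$f-\bar\pi=O(|x|^{18})$, we have $\norm{h}_{C^{17}}=O(r)$. For small $r$,
Proposition~\ref{pr:open} shows that $\bar\pi+h$ is attainable, say $\bar\pi+h=\sum_i\gamma_i\pi[V_i]$.
Near $x=0$ this density equals $f$.

Draw $i$ with probability $\gamma_i$ and, independently, $\theta$ with density $f_0$. Give the
household $(i,\theta)$ the demand derived from $V_i(\cdot,\theta)$. This population satisfies
$TP=\mu$ near $x_0$. Its demands take values in $\bQ_x$, so the bundles are positive, and by
Lemma~\ref{le:utility} all its households are rational on one ball around $x_0$.
\end{proof}

\begin{corollary}\label{co:sym}
Let $\mu$ satisfy Assumption~\ref{ass}. Suppose that it is generated by a population of
$W^{1,1}_{\rm loc}$ demands whose Slutsky matrices, symmetric or not, satisfy
$S_g+S_g^T\le-2cI$ with a common $c>0$. Then near every budget, $\mu$ is also generated by a
population of rational households.
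\end{corollary}

\begin{proof}
Combine the first part of Lemma~\ref{le:nec} with Theorem~\ref{th:main}.
\end{proof}

\begin{rem}\label{rem:GS}
Consequently, any restriction on $\mu$ and its derivatives at one budget that holds for all smooth
rational populations also holds for the asymmetric populations in Corollary~\ref{co:sym}. This
does not conflict with equation (2) of \cite{GS26}, in the version of February 2026. A
conditional quantile is defined by an identity of the form $F(k_\gamma(w,z)\mid w,z)=\gamma$.
Differentiating it in $z$ shows that the terms $C_{ij}$ of that paper are zero. Differentiating
it in $w$ shows that the terms $D_{ij}$ and $D^{(x)}_{ij}$ cancel the quantile derivatives to
which they are added. Both sides of that equation thus vanish for every smooth distribution.
\end{rem}

\begin{rem}
For $\varphi(q)=\psi(v\cdot q)$ one finds
$\cL_x(\varphi)=\int\psi''(t)\,(v\cdot\nabla_pF+t\,\partial_yF)\,dt$, where $F(t;x)$ is the
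distribution function of $v\cdot q$. These test functions therefore give exactly the quantile
restrictions of \cite{DHN16}, which are sufficient for $d=1$. For $d\ge2$ they are not sufficient,
even locally and in strict form.

To see this, let $q^*$ be interior to the budget set at $x_0=(p_0,y_0)$, let $\theta$ be uniform
on a small ball of radius $\sigma$, and put
\[
g_\theta(x)=q^*+\theta-m(\theta)(p-p_0).
\]
Here $m$ is smooth with $-2^{d-1}\le m\le1$, equals $-2^{d-1}$ on the sphere $|\theta|=\sigma/2$,
and equals $1$ outside a thin shell around that sphere. Assumption~\ref{ass} holds near $x_0$, and
$S_g=-mI$. The quantile restrictions require the conditional mean of $m$ given $v\cdot q$ to be
non-negative. If the shell is thin, it occupies a uniformly small fraction of every hyperplane
section of the ball, so these means exceed $1/2$ at $x_0$ and nearby.

On the other hand, for $\varphi=(|q-q^*|-\sigma/2)_+$ the Laplacian is the surface measure on the
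sphere plus the function $(d-1)/|\theta|$ outside it. Hence $\int m\,\Delta\varphi$ is at most a
positive multiple of
\[
-2^{d-1}(\sigma/2)^{d-1}+\sigma^{d-1}-(\sigma/2)^{d-1}<0 .
\]
By \eqref{eq:entropy}, $\cL_{x_0}$ is negative on a mollification of $\varphi$, and $\mu$ is not
rationalizable near $x_0$.
\end{rem}

\begin{rem}
Lemma~\ref{le:source}, the bound \eqref{eq:quad} and the condition \eqref{eq:small} play the roles
that the projected source condition, the proximal normal inequality and the bound on its
constant play in \cite{GSV13}. There, limits are taken by means of the weak closedness of the
Slutsky set. Here the linearity of $T$ allows us to add up infinitely many corrections as a
mixture. No household is perturbed twice in Proposition~\ref{pr:open}, which is why all of them
remain smooth.
\end{rem}

\section{Extension to Large Sets of Budgets}

For two goods, the local conditions at all budgets together imply global rationalizability
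\cite{HN16}. We now show that with three goods they do not, and that the strictness in
Theorem~\ref{th:main} cannot be dropped. The first argument uses a revealed preference cycle,
as in Gale's classical example \cite{Gal60}.

Let $d=2$, let $J$ be the rotation by a right angle, and let $q^*$ be interior to the budget set
at $x_0=(p_0,y_0)$. Let $\Omega$ be a small ball around $x_0$, and let $\theta$ be uniform on the
disc of radius $\sigma$. We denote by $\mu^\kappa$ the distributions of
\begin{equation}\label{eq:example}
g_\theta(x)=q^*+\theta+(2J-\kappa I)(p-p_0).
\end{equation}
For small $\sigma$ they satisfy Assumption~\ref{ass}, and by \eqref{eq:entropy} we have
$\cL_x(\varphi)=\kappa\int\Delta\varphi\,d\mu^\kappa_x$.

\begin{proposition}
For all sufficiently small $\sigma>0$ the following hold:
\begin{enumerate}
\item The family $\mu^1$ is rationalizable near every point of $\Omega$, but not on $\Omega$.
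\item The family $\mu^0$ satisfies $\cL_x\equiv0$, but is not rationalizable near $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Local rationalizability of $\mu^1$ follows from Theorem~\ref{th:main}. Choose $\xi_1\in\R^2$ of
length $2\sigma$, let $\xi_{i+1}=-J\xi_i$, and consider the budgets
$x^i=(p_0+\xi_i,\,y_0+q^*\cdot\xi_i)$. They lie in $\Omega$ for small $\sigma$, and $x^5=x^1$. If
$q\in\bQ_{x^i}$, the cost of the corresponding bundle at $x^{i+1}$ minus the income at $x^{i+1}$ is
\[
(\xi_{i+1}-\xi_i)\cdot(q-q^*)\le(-J\xi_i-\xi_i)\cdot(2J\xi_i-\xi_i)+2\sqrt2\,\sigma^2
=(2\sqrt2-4)\,\sigma^2<0 .
\]
Almost every household of a rationalizing population would thus strictly prefer its choice at
$x^{i+1}$ to its choice at $x^i$ for $i=1,\dots,4$, which is impossible.

Now suppose that $\mu^0$ is rationalized on a ball around $x_0$. Let $x$ and $x'=x+r(v,t)$, $r>0$,
lie in this ball. If $v\cdot g(x)\le t$, then the bundle chosen at $x$ is affordable at $x'$, and
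rationality forces $v\cdot g(x')\le t$. As $v\cdot Jv=0$, these two events have the same
probability, so they coincide almost surely. We apply this to a countable dense set of
$(x,v,t,r)$ and use the continuity of rational demands. It follows that almost every household
satisfies $v\cdot g(x')=v\cdot g(x)$ whenever $t=v\cdot g(x)$. In that case each of the two
bundles is affordable at the other budget, and hence $g(x')=g(x)$.

Again by continuity, almost every household satisfies $g(x')\in\bQ_{x'}$ for all $x'$. But
$Q_{x'}=Q_{x_0}+2rJv$ if $x=x_0$. For the households with $g(x_0)$ close to $\partial Q_{x_0}$,
which have positive mass, a suitable $v$ gives a contradiction.
\end{proof}

The demands \eqref{eq:example} with $\kappa=1$ satisfy the law of demand, and hence the weak axiom
of revealed preference, on all of $\Omega$. The only Slutsky condition they violate is symmetry.
This violation is detected by four budgets whose distance is comparable to the dispersion
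$\sigma$ of demand, but by no sufficiently small neighbourhood of a budget.

\section{Conclusion}

We have studied which distributions of demand for three or more goods are consistent with utility
maximization. For regular distributions, local rationalizability lies between the weak and the
strict form of one family of linear inequalities, indexed by convex functions of the demanded
quantities. This extends the two-good characterization and strengthens the known quantile
restrictions. The sufficiency proof solves a linear equation under the non-convex Slutsky
constraint by means of a source condition and a smallness condition.

The inequalities express negative definiteness alone. When it holds uniformly, a test of
symmetry has to compare budgets at a positive distance, and no condition imposed budget by
budget can characterize global rationalizability. We have not decided which distributions are
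locally rationalizable when the inequalities hold but not strictly, beyond showing that some are
not. Densities that vanish at the edge of their support, and supports that are not smooth and
strictly convex, also lie outside the sufficiency result.

\end{document}
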